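# Sharp Rates at Which the Magnetic Phases of a Spin–Orbit-Coupled Spin-2 Bose–Einstein Condensate Merge Under Rotation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the ground states of a harmonically trapped, quasi-two-dimensional spin-2 condensate with spin–orbit coupling as the rotation frequency $\Omega$ approaches the trap frequency. Simulations have shown that the antiferromagnetic, cyclic and ferromagnetic phases look alike in this regime. We prove that they merge for all positive scattering lengths, and we determine how fast. For Rashba coupling the condensate forms a ring of bounded width, and the scattering lengths $a_4$, $a_2$ and $a_0$ enter the energy at exactly the orders $1-\Omega$, $(1-\Omega)^5$ and $(1-\Omega)^9$. At weak coupling we obtain all three coefficients in closed form. For one-dimensional coupling three of the five spin components vanish identically, and the influence of $a_2$ and $a_0$ is smaller than every power of $1-\Omega$.

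## 1 Introduction

Synthetic spin–orbit (SO) coupling [1] ties the spin of a Bose–Einstein condensate (BEC) to its motion. Spin-2 condensates are a rich setting for it, because their three scattering lengths produce ferromagnetic, antiferromagnetic and cyclic phases [2,3]. Rotating SO-coupled condensates have been studied for pseudospin 1/2, where giant vortices, annuli and effective double wells appear [4–7]. For spin 1, Banger, Kumar, Roy and Gautam [8] derived the effective potentials and found numerically that fast rotation polarizes an antiferromagnetic gas. Recent work treats spin-1 ground states [9] and numerical schemes for spin-2 dynamics [10]. Rigorous fast-rotation asymptotics are available for scalar condensates; see, for example, [11,12].

The closest work is that of Banger [13]. It obtains the double-well and toroidal potentials for spin 2 and solves the coupled Gross–Pitaevskii equations numerically up to $\Omega=0.9$. The three phases are found to be qualitatively similar there, which is attributed to the smallness of the spin-dependent interactions. To our knowledge, neither a proof of this merging nor a rate has been given.

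In this work we supply both, for the two SO couplings of [13] and without assuming that any interaction is small. For Rashba coupling the rates are bounded from above and below. The mechanism is that the pair amplitudes of total spin 2 and 0 become the second and fourth Hirota derivatives of a single scalar field. The leading interaction energy is given by the narrow-channel functional of Sinha and Shlyapnikov [14], which we derive here from the spinor model. The link between Hirota derivatives and $sl_2$ tensor products is known [15].

Section 2 puts the single-particle Hamiltonian in a suitable form, and Section 3 introduces the mean-field model. The results are stated and proved in Section 4 and summarized in Section 5. Two technical lemmas are proved in the Appendix.

## 2 Single-particle analysis

In oscillator units, the rotating-frame Hamiltonian of [13] is
$$H=\tfrac12(p^2+r^2)-\Omega L_z+H_{\rm SOC},\qquad 0<\Omega<1 .$$
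Here $H_{\rm SOC}=\gamma S_xp_x$ in *Case I* and $H_{\rm SOC}=\gamma(S_xp_y-S_yp_x)$ in *Case II*, with $\gamma>0$. We set
$$\varepsilon=1-\Omega,\qquad R=\frac{2\gamma\Omega}{1-\Omega^2},\qquad E_*=-\frac{2\gamma^2}{1-\Omega^2},\qquad \Pi=(p_x+\Omega y,\;p_y-\Omega x).$$
Thus $\gamma/R=\varepsilon+O(\varepsilon^2)$. Positive constants $c,C$ may depend on $\gamma$ and on the interactions, but not on $\Omega$ or on the choice of ground state. The $L^2$ and $L^4$ norms are written $\|\cdot\|$ and $\|\cdot\|_4$.

The scalar operator $H_{\rm sc}=\frac12\Pi^2+\frac12(1-\Omega^2)r^2$ has lowest eigenvalue 1. The functions $\varphi_n=(x+iy)^ne^{-r^2/2}/\sqrt{\pi n!}$ are eigenfunctions with eigenvalues $1+n\varepsilon$.

*Case I.* Put $\Phi=e^{-i\gamma xS_x}u$. On the component $u_m$ with $S_x=m$, the Hamiltonian acts as
$$h_m=\tfrac12\Pi^2+\tfrac12(1-\Omega^2)\big[x^2+(y-mR/2)^2\big]+\tfrac14m^2E_* .\tag{1}$$
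This is a magnetic translate of $H_{\rm sc}+m^2E_*/4$. The two lowest wells, $m=\pm2$, are those of [13].

*Case II.* We have
$$H=H_{\rm sc}+\gamma(S_x\Pi_y-S_y\Pi_x)+\gamma\Omega(xS_x+yS_y).$$
Since $xS_x+yS_y\ge-2r$, it follows that
$$H-E_*\ge\tfrac14\Pi^2+\tfrac12(1-\Omega^2)(r-R)^2-C .\tag{2}$$

Near the ring $r=R$ we use the coordinates $t=r-R$ and $s=R\theta$. Let $J_0=\Omega R^2+2\gamma R+\nu$ be an integer with $|\nu|\le\frac12$, and write
$$\Phi=(R/r)^{1/2}e^{i\theta(J_0-S_z)}u(t,s).\tag{3}$$
This map is unitary for the measure $dt\,ds$. Define $P=-i\partial_t$, $K=-i\partial_s$ and $Q=(J_0+RK)/r-\Omega r-2\gamma$. In polar components $H_{\rm SOC}=\gamma(S_rp_\theta-S_\theta p_r)$. The map (3) sends $S_r$, $S_\theta$, $L_z$ to $S_x$, $S_y$, $J_0+RK-S_z$. Hence $H-E_*$ becomes
$$\begin{aligned}A={}&\tfrac12(P^2+Q^2)+\tfrac12(1-\Omega^2)t^2+\gamma(S_x+2)(\Omega r+2\gamma+Q)-\gamma S_yP\\&-\frac1r\Big[(Q+2\gamma)S_z+\frac\gamma2\{S_x,S_z\}\Big]+\frac{4S_z^2-1}{8r^2}.\end{aligned}\tag{4}$$

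In this case we label components by $\ell=S_x+2\in\{0,\dots,4\}$ and use the standard basis in which
$$(S_yu)_\ell=\beta_\ell u_{\ell-1}+\beta_{\ell+1}u_{\ell+1},\qquad \beta_\ell=\tfrac12\sqrt{\ell(5-\ell)} .$$
The matrices $S_z$ and $\{S_x,S_z\}$ change $\ell$ by exactly one. With $B=Q-iP$, direct calculation gives
$$[P,Q]=i\Big(2\Omega+\frac{Q+2\gamma}{r}\Big),\qquad \tfrac12(P^2+Q^2)=\tfrac12B^\dagger B+\Omega+\frac{Q+2\gamma}{2r}.\tag{5}$$
The flat counterpart of $Q$ is $Q_0=K-2t$. The two are related by
$$Q=\frac RrQ_0+\frac1r\Big(\nu-\frac{2\gamma\varepsilon t}{1+\Omega}-\Omega t^2\Big).\tag{6}$$

On the cylinder $t\in\mathbb R$, $s\in\mathbb R/2\pi R\mathbb Z$, let $B_0=Q_0-iP$. The operator $B_0^\dagger B_0$ has eigenvalues $0,4,8,\dots$. Its kernel, the lowest Landau level (LLL), consists of the functions
$$\psi=\frac{(2/\pi)^{1/4}}{\sqrt{2\pi R}}\sum_{k\in\mathbb Z/R}\xi_k\,e^{iks-(t-k/2)^2}.\tag{7}$$
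Gaussian integration gives
$$\|P\psi\|=\|\psi\|,\qquad \|t\psi\|^2=\tfrac14\|\psi\|^2+\tfrac14\|K\psi\|^2,\qquad \|e^{P^2/8}\psi\|^2=\sqrt2\,\|\psi\|^2,\tag{8}$$
$$\mathcal V[\psi]:=2\pi^{3/2}R\,\|\psi\|_4^4=\sum_q\Big|\sum_{k+k'=q}\xi_k\xi_{k'}e^{-(k-k')^2/8}\Big|^2 .\tag{9}$$

We need two further estimates. First, replacing $|\psi|^2$ by its average over $s$ can only lower $\|\psi\|_4$, so
$$\mathcal V[\psi]\ge\sum_{k,k'}|\xi_k|^2|\xi_{k'}|^2e^{-(k-k')^2/4}\ge\|\psi\|^4-\tfrac12\|\psi\|^2\|K\psi\|^2 .\tag{10}$$
Second, for every $t_0$, $\psi$ equals $e^{-(t-t_0)^2+2it_0s}$ times an entire function of $t+is$. Cauchy's estimates therefore bound $|P^n\psi|^4$ at a point by $C_n\int|\psi|^4$ over the unit disc around it. Integrating,
$$\|P^n\psi\|_4\le C_n\|\psi\|_4 .\tag{11}$$

## 3 Mean-field interacting model

A ground state minimizes
$$\langle\Phi,H\Phi\rangle+\tfrac12\int\big(c_0\rho^2+c_1|\mathbf F|^2+c_2|\Theta|^2\big)$$
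subject to $\|\Phi\|=1$. Here $\rho=\Phi^\dagger\Phi$, $\mathbf F=\Phi^\dagger\mathbf S\Phi$ and $\Theta=(2\phi_2\phi_{-2}-2\phi_1\phi_{-1}+\phi_0^2)/\sqrt5$. We denote the minimum by $E$.

Let $\mathcal P_f$ project two spins onto total spin $f$. The interaction energy equals $\frac12\sum_{f=0,2,4}g_fI_f$, where [2]
$$I_f=\int|\mathcal P_f(\Phi\otimes\Phi)|^2,\qquad g_4=c_0+4c_1,\quad g_2=c_0-3c_1,\quad g_0=c_0-6c_1+c_2 .$$
Each $g_f$ is proportional to the scattering length $a_f$, and $I_0=\int|\Theta|^2$. Throughout, the $g_f$ are fixed and positive.

For $\Omega<1$ the trap is confining, so smooth ground states exist. They satisfy
$$H\Phi+\mathcal N(\Phi)=\mu\Phi,\qquad \mu=E+\tfrac12\sum_fg_fI_f ,\tag{12}$$
where
$$\mathcal N(\Phi)_j=c_0\rho\phi_j+c_1(\mathbf F\cdot\mathbf S\,\Phi)_j+c_2(-1)^j\Theta\bar\phi_{-j}/\sqrt5 .$$
The interaction is invariant under local spin rotations. Along any quantization axis, $\mathcal N(\Phi)_j$ contains only products $\phi_{j_1}\phi_{j_2}\bar\phi_{j_3}$ with $j_1+j_2=j+j_3$.

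Suppose that one coupling $g_f$ is raised by $\Delta>0$, giving a ground state $\Phi'$ of energy $E'$. Using each ground state as a trial state for the other problem gives
$$\tfrac12\Delta\,I_f[\Phi']\le E'-E\le\tfrac12\Delta\,I_f[\Phi].\tag{13}$$
So $I_f$ measures the influence of $a_f$ on the energy.

We also use Agmon's estimate [16]. Multiply (12) by $e^{2G}\Phi^\dagger$, with $G$ real, bounded and Lipschitz, and use $\Phi^\dagger\mathcal N(\Phi)\ge0$. This gives
$$\langle e^G\Phi,(H-\mu)e^G\Phi\rangle\le\tfrac12\int|\nabla G|^2e^{2G}\rho .\tag{14}$$
The same holds for the scalar problem. Unbounded weights are handled by truncation and monotone convergence.

## 4 Analytical results

### Two polarized clouds

*Case I.* Let $\mathsf E(g)$ be the minimum of $\langle\varphi,H_{\rm sc}\varphi\rangle+\frac g2\|\varphi\|_4^4$ over normalized scalar functions. Define
$$\mathsf E_2=\min_{0\le M\le1}\big[M\,\mathsf E(Mg_4)+(1-M)\,\mathsf E((1-M)g_4)\big],\qquad g_\times=\frac{g_4+20g_2+14g_0}{35}.$$

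**Theorem 1.** *(a) For $\Omega$ close to 1, the components with $S_x=0,\pm1$ of every ground state vanish identically. If $c_0\ge8|c_1|+|c_2|/5$, this holds at every $\Omega$ for which some $\lambda\ge1$ satisfies*
$$\frac{3\gamma^2}{4(1-\Omega^2)}>\delta_\lambda:=\varepsilon(\lambda-1)+\frac{2g_4+g_\times e^{-2R^2/\lambda}}{8\pi\lambda}.\tag{15}$$
*(b) For $\Omega$ close to 1, every ground state satisfies*
$$0\le E-E_*-\mathsf E_2\le e^{-c\varepsilon^{-3/2}},\qquad I_0+I_2\le e^{-c\varepsilon^{-3/2}} .$$

*Proof.* If only $u_{\pm2}$ are nonzero and $n_\pm=|u_{\pm2}|^2$, then
$$\tfrac12\sum_fg_fI_f=\int\Big[\frac{g_4}2(n_+^2+n_-^2)+g_\times n_+n_-\Big],\qquad I_0=\frac45\int n_+n_-,\quad I_2=\frac87\int n_+n_- .\tag{16}$$

(a) In each of the two wells, place mass $\frac12$ in the state $\sum_n\sqrt{p_n}\,e^{i\alpha_n}\varphi_n$. Here $p_n=\lambda^{-1}(1-1/\lambda)^n$, and all phases $\alpha_n$ are independent and uniform. This state has $H_{\rm sc}$-energy $1+\varepsilon(\lambda-1)$. Its phase-averaged density is $\bar n=e^{-r^2/\lambda}/(\pi\lambda)$, and its phase-averaged squared density is at most $2\bar n^2$. Averaging (16) gives $E\le E_*+1+\delta_\lambda$. Since $H\ge E_*+1$, a ground state has interaction energy at most $\delta_\lambda$. Therefore $\mu\le E_*+1+2\delta_\lambda$.

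Split the ground state as $u=v+w$, where $v$ contains the components $|m|\le1$. Let $S_+$ be the raising operator for the $x$ axis, and put $X=v^\dagger S_+v$ and $X'=v^\dagger S_+w+w^\dagger S_+v$. Then $|X|\le\sqrt3|v|^2$ and $|X'|\le2|v||w|$. Consequently
$$|\mathrm{Re}\,v^\dagger(\mathbf F\cdot\mathbf S)u|\le2\rho|v|^2+|X+X'|\,|X+X'/2|\le(2+2\sqrt7)\rho|v|^2 .$$
The singlet term contributes $c_2\Theta(u)\overline{\Theta(v)}$, whose modulus is at most $|c_2|\rho|v|^2/5$. Thus
$$\mathrm{Re}\,v^\dagger\mathcal N(u)\ge\big(c_0-8|c_1|-|c_2|/5\big)\rho|v|^2 .$$

Now test (12) with $v$. If the last bracket is nonnegative, (1) gives $(\frac34|E_*|-2\delta_\lambda)\|v\|^2\le0$. Under (15) this forces $v=0$.

For general couplings take $\lambda=1$, so that $\mu\le E_*+C$ and $\|u\|_4\le C$. The Ladyzhenskaya and diamagnetic inequalities give $\int\rho|v|^2\le C\|v\|\|\Pi v\|$. The kinetic term in (1) absorbs this up to $C\|v\|^2$. Hence $(\frac34|E_*|-C)\|v\|^2\le0$, and $v=0$ for $\Omega$ close to 1.

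(b) By (a) and (16),
$$E\ge E_*+\mathsf E_2+g_\times\int n_+n_- .\tag{17}$$
For the upper bound, place the two scalar minimizers that realize $\mathsf E_2$ in the two wells. Their chemical potentials and their norms $\|\Pi\varphi\|$ are bounded. With $G=\sqrt\varepsilon\,r^2/4$, the scalar form of (14) gives
$$\int\big(\tfrac38\varepsilon r^2-C\big)e^{2G}|\varphi|^2\le0,\qquad\text{so}\qquad\int e^{2G}|\varphi|^2\le e^{C/\sqrt\varepsilon}.$$
The mass in $r\ge R/2$ is therefore at most $e^{-c\varepsilon^{-3/2}}$. Ladyzhenskaya's inequality with a cutoff gives a bound of the same form for the $L^4$ norm in $r\ge R$. The wells are $2R$ apart, so the overlap energy of the trial state is at most $e^{-c\varepsilon^{-3/2}}$. Together with (16) and (17), this proves (b). ∎

The sodium parameters of [13] are $(c_0,c_1,c_2)=(340.45,\,16.90,\,-18.25)$ and $\gamma=1$. At $\Omega=0.9$ and $\lambda=18$, condition (15) reads $3.95>3.50$, so part (a) already applies.

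The eigenvectors with $S_x=\pm2$ are $(\frac14,\pm\frac12,\sqrt{3/8},\pm\frac12,\frac14)^T$. Part (a) therefore gives the exact relations $\phi_2=\phi_{-2}=\phi_0/\sqrt6$ and $\phi_1=\phi_{-1}$. It also shows that a Zeeman component can vanish only where $n_+=n_-$.

### The Rashba ring

*Case II.* Define
$$\kappa=\frac{g_4}{4\pi^{3/2}\gamma},\qquad \mathcal G=\frac14\sum_kk^2|\xi_k|^2+\kappa\mathcal V ,$$
with $\mathcal V$ given by the sum in (9). Let $e(\kappa)$ be the infimum of $\mathcal G$ over all spacings $d>0$ and all normalized sequences $(\xi_k)_{k\in d\mathbb Z}$. This is the functional of [14], whose parameter $\beta$ equals $4\kappa$.

**Theorem 2.** *As $\Omega\to1$, the following statements hold for every ground state.*

*(a) The width of the ring stays bounded, $\int(r-R)^2\rho\le C$, and*
$$E=-\frac{2\gamma^2}{1-\Omega^2}+1+\varepsilon\Big[e(\kappa)-\frac34\Big]+o(\varepsilon).$$

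*(b) For all positive couplings,*
$$c\varepsilon\le I_4\le C\varepsilon,\qquad c\varepsilon^5\le I_2\le C\varepsilon^5,\qquad c\varepsilon^9\le I_0\le C\varepsilon^9 .$$

*(c) If $\kappa<\frac12$, then $e(\kappa)=\kappa$ and, up to factors $1+o(1)$,*
$$I_4=\frac1{2\pi^{3/2}}\frac\varepsilon\gamma,\qquad I_2=\frac6{7\pi^{3/2}}\Big(\frac\varepsilon\gamma\Big)^5,\qquad I_0=\frac9{10\pi^{3/2}}\Big(\frac\varepsilon\gamma\Big)^9 .$$

*Notation for the proof.* Put $T=\sqrt\varepsilon\,t$ and $\Lambda^2=P^2+Q_0^2+\varepsilon K^2$. We write $w=\mathcal S(\varepsilon^\alpha)$ if $\|\Lambda^nw\|\le C_n\varepsilon^\alpha$ for every $n\ge0$. A function of $t$ on $|t|\le R/2$ is called *tame* if it and each of its derivatives are bounded uniformly in $\varepsilon$. Examples are $R/r$ and $1/(\varepsilon r)$. We use four properties.

1. The operator $K$ commutes with the canonical pair $P,Q_0$, and $T=\sqrt\varepsilon(K-Q_0)/2$. So $w=\mathcal S(\varepsilon^\alpha)$ exactly when $\|Ww\|\le C_W\varepsilon^\alpha$ for every product $W$ of factors $P,Q_0,T$. For $w$ supported in $|t|\le R/2$, tame factors preserve the class, and by (6) we may use $Q$ in place of $Q_0$.
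2. By the diamagnetic and Sobolev inequalities, the $L^4$ and $L^6$ norms of $w$ are at most $C\|\Lambda w\|$. By the Leibniz rule, the exponents $\alpha$ add in a product $w_1w_2\bar w_3$.
3. If $w=\mathcal S(1)$ and $\|w\|\le C\varepsilon^\alpha$, interpolation gives $w=\mathcal S(\varepsilon^{\alpha'})$ for every $\alpha'<\alpha$.
4. The projection onto the LLL commutes with $\Lambda$ and $K$.

Finally, $\chi$ is a fixed smooth function of $t/R$ that equals 1 for $|t|\le R/4$ and is supported in $|t|<R/2$.

*Step 1: an energy formula.* Let $u$ be supported in $|t|\le R/2$, with $\|u\|=1+O(\varepsilon^2)$, $u_\ell=\mathcal S(\varepsilon^\ell)$ and $u_1=Pu_0/R+\mathcal S(\varepsilon^{3/2})$. We claim that
$$\langle u,Au\rangle=1+\tfrac12\|Bu_0\|^2+\tfrac12(1-\Omega^2)\|tu_0\|^2-\varepsilon\|Pu_0\|^2+O\big(\varepsilon\|Bu_0\|+\varepsilon^{3/2}\big).\tag{18}$$
Apply (5) to $u_0$. The terms $\Omega+\gamma/r$ contribute $1+O(\varepsilon^{3/2})$. Since $Q=B+\partial_t$, an integration by parts shows that $Q/2r$ contributes $O(\varepsilon\|Bu_0\|+\varepsilon^2)$. The leading terms involving $u_1$ are
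$$\gamma R\|u_1\|^2-2\gamma\,\mathrm{Re}\langle u_1,Pu_0\rangle=-\varepsilon\|Pu_0\|^2+O(\varepsilon^{3/2}).$$
Apart from the trap term for $u_0$, everything else in (4) is $O(\varepsilon^{3/2})$. This proves (18).

*Step 2: the upper bound.* Choose a spacing $d$ and a finitely supported sequence for which $\mathcal G$ is arbitrarily close to $e(\kappa)$. Replacing $d$ by $\lfloor dR\rfloor/R$ changes $\mathcal G$ by $o(1)$ and defines a function $\psi$ of the form (7). Take $u_0=\chi\psi$ and $u_1=Pu_0/R$, set the other components to zero, and normalize.

The function $\psi$ has Gaussian decay in $t$, uniformly in $\varepsilon$, so (6) gives $\|Bu_0\|=O(\varepsilon)$. Two spins with $\ell=0$ have total spin 4. The interaction energy is therefore $\frac12g_4\|\psi\|_4^4+o(\varepsilon)=\varepsilon\kappa\mathcal V+o(\varepsilon)$. By (8) and (18),
$$E\le E_*+1+\varepsilon\big[e(\kappa)-\tfrac34\big]+o(\varepsilon).\tag{19}$$

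*Step 3: localization.* Let $\Phi$ be a ground state. By (2), (12) and (19), both $\mu'=\mu-E_*$ and $\|\Pi\Phi\|$ are bounded. With $G=\sqrt\varepsilon\,|t|$, (2) and (14) give $\int(\frac12\varepsilon t^2-C)e^{2G}\rho\le0$. Hence
$$\int e^{2\sqrt\varepsilon|t|}\rho\le C .\tag{20}$$
The mass in $|t|\ge R/8$ is thus $O(\varepsilon^\infty)$, meaning smaller than every power of $\varepsilon$. By Ladyzhenskaya's inequality, so is the $L^4$ norm in $|t|\ge R/4$.

On $r\le2R$, the coefficients of (12) are polynomially bounded in $1/\varepsilon$. Interior elliptic estimates then bound each Sobolev norm of $\Phi$ polynomially. Interpolating with (20), all derivatives of $\Phi$ are $O(\varepsilon^\infty)$ on $R/4\le|t|\le R/2$.

From now on, $u$ denotes the image of $\chi\Phi$ under (3). It satisfies
$$(A-\mu')u+\frac Rr\mathcal N(u)=\mathcal S(\varepsilon^\infty).\tag{21}$$
Testing (21) with $u$ and using the formula for $\mu$ in (12), we get
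$$E-E_*=\langle u,Au\rangle+\tfrac12\sum_fg_fI_f+O(\varepsilon^\infty).\tag{22}$$
Lemma A of the Appendix shows that $u=\mathcal S(1)$.

*Step 4: the spin components.* For $\ell\ge1$, the $\ell$-th component of (21) reads
$$\gamma\ell\,\Omega r\,u_\ell=\gamma\beta_\ell Pu_{\ell-1}+\mathcal R_\ell .$$
Up to $\mathcal S(\varepsilon^\infty)$, the remainder $\mathcal R_\ell$ consists of two kinds of terms:

- operators that preserve the classes $\mathcal S$, applied to $u_\ell$, $u_{\ell+1}$, $\varepsilon u_{\ell-1}$ and $\varepsilon^2u_{\ell\pm2}$;
- tame multiples of $u_{\ell_1}u_{\ell_2}\bar u_{\ell_3}$ with $\ell_1+\ell_2=\ell+\ell_3\ge\ell$.

Suppose that $u_\ell=\mathcal S(\varepsilon^{\min(\ell,j)})$ for all $\ell$, which is true for $j=0$. Then the right-hand side is $\mathcal S(\varepsilon^{\min(\ell-1,j)})$. Division by $r$ gains a factor $\varepsilon$, so the hypothesis holds for $j+1$. After four iterations, $u_\ell=\mathcal S(\varepsilon^\ell)$ and $\mathcal R_\ell=\mathcal S(\varepsilon^\ell)$. Since $|t|/R\le C\sqrt\varepsilon\,|T|$, we obtain $u_\ell=\beta_\ell Pu_{\ell-1}/(\ell R)+\mathcal S(\varepsilon^{\ell+1/2})$. Iterating,
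$$u_\ell=\binom4\ell^{1/2}\Big(\frac P{2R}\Big)^\ell u_0+\mathcal S(\varepsilon^{\ell+1/2}).\tag{23}$$
In particular, (18) applies to $u$.

*Step 5: reduction to the LLL and proof of (a).* Comparing (18), (19) and (22) gives
$$\|Bu_0\|\le C\sqrt\varepsilon,\qquad\|tu_0\|\le C,\qquad\|\Phi\|_4^4\le C\varepsilon .$$
With (20) and (23), this proves the bound on the width.

By property 3, $Tu_0=\mathcal S(\varepsilon^{2/5})$. Then (6) gives $\|B_0u_0\|\le C\varepsilon^{2/5}$. Let $\psi$ be the projection of $u_0$ onto the LLL. The spectral gap of $B_0^\dagger B_0$ and properties 3 and 4 give $u_0-\psi=\mathcal S(\varepsilon^{1/3})$.

Put $U=(R/r)^{1/4}u$, so that $I_f=\|\mathcal P_f(U\otimes U)\|^2+O(\varepsilon^\infty)$. By (23) and (11),
$$U_\ell=\binom4\ell^{1/2}\Big(\frac P{2R}\Big)^\ell\psi+\mathcal S(\varepsilon^{\ell+1/3}),\qquad\|P^\ell\psi\|_4\le C\varepsilon^{1/4}.\tag{24}$$
Because $\frac13>\frac14$, it follows that $I_4=\|\psi\|_4^4+o(\varepsilon)$.

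Next, $\|K\psi\|\le\|Ku_0\|\le2\|tu_0\|+\|Q_0u_0\|\le C$. With $w=u_0-\psi$ we have $\langle K\psi,Kw\rangle=0$, and so
$$4\langle t\psi,tw\rangle=-2\langle K\psi,Q_0w\rangle+\langle Q_0\psi,Q_0w\rangle=o(1).$$
Hence $\|tu_0\|^2\ge\|t\psi\|^2-o(1)$. Also $\|\psi\|\to1$ and $\|Pu_0\|\to1$. Inserting these facts into (18) and (22) gives
$$E\ge E_*+1+\varepsilon\big[\mathcal G[\psi]-\tfrac34\big]-o(\varepsilon),\qquad\mathcal G[\psi]\ge e(\kappa)-o(1).$$
Together with (19), this proves (a) and shows that $\mathcal G[\psi]\to e(\kappa)$.

*Step 6: proof of (b).* The Hirota derivatives in the radial variable are $D^n\tau\cdot\tau=\partial_h^n[\tau(t+h)\tau(t-h)]_{h=0}$. In particular,
$$D^2\tau\cdot\tau=2\tau\tau''-2\tau'^2,\qquad D^4\tau\cdot\tau=2\tau\tau''''-8\tau'\tau'''+6\tau''^2 .$$
Insert (24) into the singlet amplitude and into the lowest component of the spin-2 pair amplitude:
$$\frac{2U_0U_4-2U_1U_3+U_2^2}{\sqrt5}=\frac{D^4\psi\cdot\psi}{\sqrt5\,(2R)^4}+O_{L^2}(\varepsilon^{4+7/12}),$$
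$$\frac{2\sqrt2\,U_0U_2-\sqrt3\,U_1^2}{\sqrt7}=-\sqrt{\frac{12}7}\,\frac{D^2\psi\cdot\psi}{(2R)^2}+O_{L^2}(\varepsilon^{2+7/12}).$$
The other four components of the spin-2 amplitude contain only products $U_\ell U_{\ell'}$ with $\ell+\ell'\ge3$, so they are $O_{L^2}(\varepsilon^{7/2})$. By (24), $\|D^n\psi\cdot\psi\|^2\le C\varepsilon$. Therefore
$$I_2=\frac{3\,\|D^2\psi\cdot\psi\|^2}{28R^4}+o(\varepsilon^5),\qquad I_0=\frac{\|D^4\psi\cdot\psi\|^2}{1280R^8}+o(\varepsilon^9).\tag{25}$$
This gives the upper bounds.

For the lower bounds, consider the radial profiles $\tau_s=\psi(\cdot,s)$. By (8) and the bound on $\|K\psi\|$,
$$\int\big(\|e^{P^2/8}\tau_s\|^2+\|t\tau_s\|^2\big)\,ds\le C_0$$
for some constant $C_0$. Call $s$ *good* if the integrand is at most $4C_0\|\tau_s\|^2$. The remaining values of $s$ carry mass at most $\frac14$, so the good ones carry mass at least $\frac12$. Lemma B of the Appendix and the Cauchy–Schwarz inequality give, for $n=0,2,4$,
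$$\|D^n\psi\cdot\psi\|^2\ge c\int_{\rm good}\|\tau_s\|^4\,ds\ge\frac{c}{8\pi R}.$$
This proves (b).

*Step 7: proof of (c).* For normalized sequences, (10) gives $\mathcal G\ge\kappa+(\frac14-\frac\kappa2)\sum k^2|\xi_k|^2$. The single mode $k=0$ has $\mathcal G=\kappa$. Thus $e(\kappa)=\kappa$ when $\kappa<\frac12$. Step 5 then forces $\|K\psi\|\to0$ and $\mathcal V[\psi]\to1$, which gives the formula for $I_4$.

Fix $0<\delta<1$ and put $\psi_\delta=e^{-K^2/\delta^2}\psi$. This is a convolution in $s$ with a probability measure. By Young's inequality,
$$\|\psi_\delta\|_4\le\|\psi\|_4,\qquad\|K^n\psi_\delta\|_4\le C_n\delta^n\|\psi\|_4 .$$
Also $\|\psi-\psi_\delta\|\le\|K\psi\|/\delta\to0$. By (10), $\mathcal V[(\psi+\psi_\delta)/2]\ge1-o(1)$. Clarkson's inequality in $L^4$ now yields
$$\mathcal V\big[\tfrac12(\psi-\psi_\delta)\big]\le\tfrac12\big(\mathcal V[\psi]+\mathcal V[\psi_\delta]\big)-\mathcal V\big[\tfrac12(\psi+\psi_\delta)\big]\le o(1).$$
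By (11), we may therefore replace $\psi$ by $\psi_\delta$ in (25).

Write $\psi_\delta=e^{-t^2}f(z)$ with $z=t+is$, so that $K^n\psi_\delta=e^{-t^2}f^{(n)}(z)$. Then
$$D^n\psi_\delta\cdot\psi_\delta=e^{-2t^2}\partial_h^n\big[e^{-2h^2}f(z+h)f(z-h)\big]_{h=0}.$$
Up to $O_{L^2}(\delta\sqrt\varepsilon)$, this equals $-4\psi_\delta^2$ for $n=2$ and $48\psi_\delta^2$ for $n=4$. Letting $\varepsilon\to0$ and then $\delta\to0$ gives $R^4I_2/I_4\to\frac{12}7$ and $R^8I_0/I_4\to\frac95$. This proves (c). ∎

### Antiferromagnetic, cyclic and ferromagnetic phases

The interactions are antiferromagnetic for $c_2<\min(0,20c_1)$, cyclic for $c_1,c_2>0$, and ferromagnetic for $c_1<0$, $c_2>20c_1$ [3]. Both boundaries of the antiferromagnetic region are crossed by changing $g_0$ alone. The cyclic–ferromagnetic boundary is crossed by changing $g_2$ alone.

Combining (13) with Theorem 2, raising $g_2$ or $g_0$ by a fixed $\Delta>0$ raises the Rashba ground-state energy by an amount of exact order $\varepsilon^5$ or $\varepsilon^9$, respectively. For $g_4<2\pi^{3/2}\gamma$, the two increments are asymptotic to
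$$\frac{3\Delta}{7\pi^{3/2}}\Big(\frac{1-\Omega}\gamma\Big)^5\qquad\text{and}\qquad\frac{9\Delta}{20\pi^{3/2}}\Big(\frac{1-\Omega}\gamma\Big)^9 .$$
In Case I, both increments are exponentially small by Theorem 1.

The merging seen in [13] therefore does not require small $c_1$ or $c_2$. Spin exchange still acts at leading order, but only through $g_4=c_0+4c_1$. The sodium parameters of [13] give $\kappa\approx18$, a value covered by parts (a) and (b) of Theorem 2.

## 5 Summary

We have determined how the ground-state energy of a rapidly rotating SO-coupled spin-2 BEC depends on its three scattering lengths. With Rashba coupling, $a_4$, $a_2$ and $a_0$ enter at exactly first, fifth and ninth order in $1-\Omega$, for all positive couplings. With one-dimensional coupling, the ground state consists exactly of the two stretched spin states, and $a_2$ and $a_0$ act only through their exponentially small overlap.

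These are statements about the Gross–Pitaevskii model at fixed $\gamma$ and $g_f$. Apart from criterion (15), we have not estimated how close to 1 the frequency must be. We have also not determined the positions of individual vortices.

## 6 Appendix

**Lemma A.** *A smooth solution of (21), supported in $|t|\le R/2$ and with $\|u\|\le1$ and $|\mu'|\le C$, satisfies $u=\mathcal S(1)$.*

*Proof.* Let $N_n(u)$ be the sum of $\|Wu\|$ over all products $W$ of at most $n$ factors $P,Q,T$. Call a combination of such products with tame coefficients an operator of order $n$. By (4),
$$A=\tfrac12(P^2+Q^2)+\tfrac12(1+\Omega)T^2+\gamma\Omega r(S_x+2)+(\text{order }1).$$
Since $S_x+2\ge0$, every $w$ supported in $|t|\le R/2$ obeys
$$\langle w,Aw\rangle\ge cN_1(w)^2-C\|w\|^2 .\tag{26}$$
Testing (21) with $u$ and dropping the nonnegative quartic term gives $N_1(u)\le C$.

By (5), $[P,Q]$ has order 1. Moreover $[P,T]=-i\sqrt\varepsilon$, $[Q,T]=0$, $[P,r]=-i$ and $[Q,r]=0$. Hence $[A,W]$ has order $n+1$ whenever $W$ has $n$ factors. The large coefficient $r$ does not survive in this commutator.

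The Leibniz rule distributes $W$ over the three factors of each cubic term. For $n\ge1$, at least two of them receive at most $n-1$ operators. Hölder's inequality and the $L^6$ Sobolev inequality therefore give
$$\big\|W\big[(R/r)\mathcal N(u)\big]\big\|\le CN_n(u)^2N_{n+1}(u).$$
Apply $W$ to (21), test with $Wu$, use (26) and sum over $W$. The result is
$$N_{n+1}(u)^2\le C\big(1+N_n(u)^3\big)\big(1+N_{n+1}(u)\big).$$
By induction every $N_n(u)$ is bounded, and property 1 gives the claim. ∎

**Lemma B.** *For each $M$ there is $c>0$ with the following property. If $\tau\in L^2(\mathbb R)$ satisfies*
$$\|e^{P^2/8}\tau\|^2+\|t\tau\|^2\le M\|\tau\|^2,$$
*then $\|D^n\tau\cdot\tau\|\ge c\|\tau\|^2$ for $n=0,2,4$.*

*Proof.* The normalized functions that satisfy the hypothesis form a compact subset of $H^4(\mathbb R)$. Each of them extends to an entire function. The map $\tau\mapsto D^n\tau\cdot\tau$ is continuous from $H^4$ to $L^2$. It therefore suffices to show that $D^n\tau\cdot\tau$ cannot vanish identically for such a function. For $n=0$ this is clear.

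Put $Z=-(\log\tau)''$, a meromorphic function. Then
$$D^2\tau\cdot\tau=-2Z\tau^2,\qquad D^4\tau\cdot\tau=2(6Z^2-Z'')\tau^2 .$$
If $Z=0$, then $\tau$ is an exponential, which is not in $L^2(\mathbb R)$. This settles $n=2$.

For $n=4$, any other solution of $Z''=6Z^2$ is nonconstant and satisfies $Z'^2=4Z^3-b$ for a constant $b$. If $b=0$, then $\tau$ is a linear function times an exponential, which again is not in $L^2(\mathbb R)$. If $b\ne0$, then $Z=\wp(t-z_0)$ with invariants $(0,b)$, and
$$\tau(t)=e^{\alpha t+\alpha'}\sigma(t-z_0),$$
where $\sigma$ is the Weierstrass sigma function [17].

The period lattice $\Gamma$ is then hexagonal; let $\mathcal A$ be the area of its cell. Legendre's relation and the rotational symmetry of $\Gamma$ give
$$\sigma(z+\omega)=\pm\sigma(z)\exp\!\big[\pi\bar\omega(z+\omega/2)/\mathcal A\big],\qquad\omega\in\Gamma .$$
Thus $|\sigma(z)|e^{-\pi|z|^2/2\mathcal A}$ is $\Gamma$-periodic. Choose a real $t_0$ with $\tau(t_0)\neq0$. By recurrence on the torus $\mathbb C/\Gamma$, there are real $t_j\to\infty$ with $t_j-t_0\to0$ modulo $\Gamma$. Along this sequence,
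$$|\tau(t_j)|\ge c\exp\!\big(\pi t_j^2/2\mathcal A-Ct_j\big)\to\infty .$$
This contradicts $\tau\in H^4(\mathbb R)$. ∎
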